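\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 3.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{cln}{Claim}

\title[The restriction formula for adjoint ideals]
{A short proof of the restriction formula for adjoint ideals
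in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takagi's formula for the restriction of the
adjoint ideal sheaf $\adj_X(A,Y)$ to a normal Gorenstein subvariety $X$
of a smooth variety $A$. The proof works with arbitrary log resolutions
of $A$ and of $X$, and compares them through Cramer's rule and one
Poincar\'e residue. It needs neither reduction to characteristic $p$
nor factorizing resolutions.
\end{abstract}

\maketitle

\section*{Introduction}

Adjoint ideal sheaves sharpen the restriction theorem for multiplier
ideals from an inclusion to an equality. Classically they are attached
to a divisor (see \cite[Chapter 9]{La}). Takagi \cite{Ta1} defined them
along subvarieties of any codimension in a smooth variety and found the
restriction formula in that setting. The purpose of this note is to
prove his formula with textbook tools.

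We work over an algebraically closed field $k$ of characteristic zero.
In higher codimension the formula has a correction term, the
l.c.i.~defect ideal sheaf $\D_X$ of Kawakita \cite{Ka} and
Ein--Musta\c{t}\u{a} \cite{EM}. All definitions are recalled in
Sections 1 and 2.

\begin{mainthm}[Takagi]
Let $X$ be a normal Gorenstein closed subvariety of codimension $c$ in a
smooth variety $A$. Let $Y=\sum_{i=1}^m t_iY_i$, with real numbers
$t_i>0$ and closed subschemes $Y_i\subset A$ whose supports do not
contain $X$. Then
$$\adj_X(A,Y)\,\sO_X=\J(X,V(\D_X)+Y|_X).$$
\end{mainthm}

The original proof obtains one inclusion from inversion of adjunction
for minimal log discrepancies, and the other from reduction modulo $p$
and a variant of tight closure. A later proof by Takagi \cite{Ta2} also
uses test ideals. Eisenstein \cite{Ei1} gave a much simpler proof in
characteristic zero, valid for $\mathbb{Q}$-Gorenstein $X$. He places a
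resolution of $X$ inside a resolution of $A$ by means of the factorizing
resolutions of Bravo and Villamayor \cite{BV}, a strengthening of
Hironaka's theorem. He then adapts these resolutions to the boundary,
rewrites the adjoint ideal in terms of them, and proves an adjunction
formula from a chain rule for Jacobian ideals. The extensions in
\cite{EIM} and \cite{Li} rely on factorizing resolutions as well.

Our point is that the two resolutions need not be related at all. Take
any log resolutions $\tA\to A$ and $\tX\to X$ defining the two sides of
the formula. Let $T$ be the main component of the exceptional divisor of
the blow-up of $A$ along $X$, and let $E\subset\tA$ be its strict
transform. By local vanishing, the left-hand side is a space of sections
on $E$. By Cramer's rule, $T$ has a second smooth model $P$, which is a
projective bundle over $\tX$. Hence the right-hand side is a space of
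sections on $P$.
$$
\xymatrix{
\tA \ar[d]_{\pi} & E \ar@{_{(}->}[l] \ar[r] & T \ar[d]
   & P \ar[l] \ar[d]^{p} \\
A & & X \ar@{_{(}->}[ll] & \tX \ar[l]_{\mu}
}
$$
A residue computation shows that the two spaces agree for the same
reason that a multiplier ideal is independent of the log resolution.
The only deep inputs are the existence of ordinary log resolutions and
one application of local vanishing. No Jacobian ideals are needed.

Several ingredients have precedents. Takagi
\cite[Example 1.8 (1)]{Ta1} used the fact that $T$ itself is a
projective bundle when $X$ is a local complete intersection. Restriction
to $E$ is standard; in higher codimension it is the first step in the
proof of \cite[Theorem 4.1]{Ei2}, which goes on to study $E\to X$
through the Hodge-theoretic canonical bundle formula. (See \cite{Ki} for
an analytic counterpart.) Our use of Cramer's rule is a variant of
Lipman's lemma \cite[Lemma 1]{Lip}, and Lemma \ref{defect} is close to
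the descriptions of $\D_X$ in \cite[Section 2]{Ka} and
\cite[Section 9]{EM}. What we have not found in the literature is the
direct comparison of $E$ with $P$, which replaces the factorizing
resolution.

\section{Adjoint ideals and birational invariance}

In this section we fix the definitions and collect three standard
facts: local vanishing, birational invariance and the Poincar\'e
residue.

Varieties are irreducible and reduced. A \emph{combination} on a variety
is a finite formal sum $B=\sum b_iB_i$ of proper closed subschemes with
real coefficients. If $\rho$ is a morphism for which all the
scheme-theoretic inverse images $\rho^{-1}(B_i)$ are divisors, then
$\rho^{-1}(B)$ denotes the $\mathbb{R}$-divisor $\sum b_i\rho^{-1}(B_i)$.
Such a $\rho$ is a \emph{log resolution} if it is proper and birational,
its source is smooth, and these divisors together with the exceptional
locus have simple normal crossing (snc) support. For an
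$\mathbb{R}$-divisor $\Delta$ on a smooth variety $W$, we write
$$L(W,\Delta):=H^0(W,\sO_W(-\lfloor\Delta\rfloor))\subseteq k(W).$$

Let $A$ be a smooth variety, $X\subset A$ a closed subvariety of
codimension $c\ge1$, and $A'\to A$ the blow-up along $X$. Over the
smooth locus of $X$, the inverse image of $X$ in $A'$ is a
$\PP^{c-1}$-bundle. We denote its closure by $T$. The variety $A'$ is
smooth at the generic point of $T$.

\begin{defn}[{\cite[Section 1]{Ta1}}]\label{def}
(i) Suppose that $X$ is normal and Gorenstein. For a combination $B$ on
$X$ with positive coefficients and a log resolution $\mu:\tX\to X$ of
$(X,B)$, the \emph{multiplier ideal sheaf} is
$$\J(X,B)=\mu_*\sO_{\tX}(K_{\tX/X}-\lfloor\mu^{-1}(B)\rfloor).$$

(ii) Let $Y=\sum t_iY_i$ be a combination on $A$ with positive
coefficients such that no $Y_i$ contains $X$ in its support. A log
resolution $\pi:\tA\to A$ of $(A,X+Y)$ factors through $A'$. Let
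$E\subset\tA$ be the strict transform of $T$. The \emph{adjoint ideal
sheaf} is\footnote{We round down the whole of $\pi^{-1}(Y)$, as in the
introduction of \cite{Ta1} and the proof of its Lemma 1.7. In its
Definition 1.6 the round-down is printed term by term.}
$$\adj_X(A,Y)=\pi_*\sO_{\tA}
(K_{\tA/A}-c\,\pi^{-1}(X)-\lfloor\pi^{-1}(Y)\rfloor+E)\subseteq\sO_A.$$
\end{defn}

Note that $E$ is smooth and that $E\to T$ is proper and birational. The
coefficients of $E$ in $K_{\tA/A}$, $\pi^{-1}(X)$ and $\pi^{-1}(Y)$ are
$c-1$, $1$ and $0$, respectively.

\begin{thm}[Local vanishing, cf.~{\cite[Theorem 9.4.1]{La}}]
\label{vanishing}
Let $B$ be a combination with positive coefficients on a smooth variety
$A$, and let $\pi:\tA\to A$ be a log resolution of $(A,B)$. Then
$$R^i\pi_*\sO_{\tA}(K_{\tA/A}-\lfloor\pi^{-1}(B)\rfloor)=0
\quad\text{for all } i>0.$$
\end{thm}

To get this form of the statement, increase the coefficients slightly to
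rational numbers, which leaves the round-down unchanged. Then apply
relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM} to the
$\pi$-nef and $\pi$-big divisor $-\pi^{-1}(B)$.

The next lemma is the usual argument that multiplier ideals are well
defined \cite[Theorem 9.2.18]{La}. We include it to make clear that it
requires no assumption on singularities or on signs.

\begin{lem}\label{invariance}
Let $T$ be any variety, $B$ a combination on $T$, and $\theta$ a nonzero
rational differential form of top degree on $T$. For a proper birational
morphism $\rho:W\to T$ with $W$ smooth and all $\rho^{-1}(B_i)$
divisors, put
$$\Delta_W:=\rho^{-1}(B)-\Div_W(\theta).$$
Then the subspace $L(W,\Delta_W)$ of $k(T)$ is the same for all $W$ such
that $\Delta_W$ has snc support.
\end{lem}

\begin{proof}
Any two such models are dominated by a smooth one. So it suffices to
show that $L(W',\Delta_{W'})=L(W,\Delta_W)$ when $\Delta_W$ has snc
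support and $\nu:W'\to W$ is proper and birational with $W'$ smooth.
Since $\Delta_{W'}=\nu^*\Delta_W-K_{W'/W}$, we have
$$-\lfloor\Delta_{W'}\rfloor=-\nu^*\lfloor\Delta_W\rfloor
+\lceil K_{W'/W}-\nu^*\{\Delta_W\}\rceil,$$
where $\{\Delta_W\}$ is the fractional part. An snc pair with
coefficients in $[0,1)$ is klt \cite[Corollary 2.31]{KM}. Hence the last
term is effective and $\nu$-exceptional, and it does not change the
global sections.
\end{proof}

Finally, let $\alpha$ be a rational top form on a smooth variety, with a
simple pole along a smooth prime divisor $E$. At the generic point of
$E$ write $\alpha=\frac{dt}{t}\wedge\beta$, where $t$ is an equation of
$E$ and $\beta$ is regular. The \emph{Poincar\'e residue}
$\Res_E\alpha:=\beta|_E$ is independent of these choices, and the
adjunction formula reads
\begin{equation}\label{residue}
\Div_E(\Res_E\alpha)=(\Div(\alpha)+E)|_E.
\end{equation}

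\section{A determinantal description of l.c.i.~defect ideals}

In this section we show that $\D_X$ is generated by the values of a
determinant on the conormal space of $X$.

We first recall the definition used in \cite[Section 3]{Ta1}. Let
$X\subset A$ be normal and Gorenstein with ideal $I$, and work in the
local ring of $A$ at a closed point $x\in X$. A tuple
$g=(g_1,\dots,g_c)$ of general $k$-linear combinations of generators of
$I$ defines a complete intersection $Z$ which agrees with $X$ at the
generic point of $X$. The residual part of $Z$ has ideal $(g):I$, and it
cuts out a subscheme $D^Z$ of $X$. This is a Cartier divisor, because
$((g):I)/(g)\cong\omega_{X,x}$ is cyclic. The \emph{l.c.i.~defect ideal
sheaf} is given by
$$\D_X=\sum_{Z}\sO_X(-D^Z)=\sum_{g\ \mathrm{general}}((g):I)\,\sO_X.$$

The following notation makes sense for any closed subvariety $X\subset A$
of dimension $n$ and codimension $c$. Assume that $A$ is affine and that
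$\omega_A$ has a generator $\omega$. Write $I=(f_1,\dots,f_r)$, and fix
a nonzero rational $n$-form $\eta$ on $X$. Let $S$ be the local ring of
$A$ at the generic point of $X$, let $K=k(X)$, and let $V=IS/I^2S$, a
$K$-vector space of dimension $c$. Lift $\eta$ to
$\widetilde\eta\in\Omega^n_{S/k}$. For a $c$-tuple $g$ of elements of
$IS$, define $\widetilde\delta(g)\in S$ by
\begin{equation}\label{delta}
dg_1\wedge\dots\wedge dg_c\wedge\widetilde\eta
=\widetilde\delta(g)\,\omega,
\end{equation}
and let $\delta(g)$ be its image in $K$. The conormal sequence
$$0\to V\to\Omega_{S/k}\otimes_S K\to\Omega_{K/k}\to0$$
shows that $\delta$ is independent of the lift and is a nonzero
alternating $K$-multilinear form on $V$. In particular, $\delta(g)\ne0$
if and only if $g$ is a basis of $V$.

For $J=(j_1,\dots,j_c)$ put $f_J=(f_{j_1},\dots,f_{j_c})$, and consider
the fractional ideal
$$\dd:=\sum_J\delta(f_J)\,\sO_X\subseteq K.$$

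\begin{lem}\label{defect}
If $X$ is normal and Gorenstein and $\eta$ generates $\omega_X$, then
$\D_X=\dd$.
\end{lem}

\begin{proof}
We use a classical fact \cite[Corollary 2.3.10]{BH}: if $g$ and $y$ are
regular sequences of the same length in a Noetherian local ring and
$g=Qy$ for a square matrix $Q$, then $(g):(y)=(g)+(\det Q)$.

Let $g$ define $Z$ as above. We claim that
$\sO_X(-D^Z)=\delta(g)\sO_X$ at $x$. Both sides are principal and $X$ is
normal, so we may check this at a codimension one point $\xi$ of
$\Spec\sO_{X,x}$. There $X$ is smooth. Hence $I\sO_{A,\xi}$ is generated
by a regular sequence $y=(y_1,\dots,y_c)$, and $\delta(y)$ is a unit of
$\sO_{X,\xi}$. Writing $g=Qy$, we have $\delta(g)=\det Q\cdot\delta(y)$.
So both sides are generated by $\det Q$ at $\xi$, as claimed.

Thus $\D_X$ is generated at $x$ by the $\delta(Mf)$, where $M$ runs over
a dense open set of $c\times r$ matrices over $k$. Now
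$M\mapsto\delta(Mf)$ is a polynomial map from $k^{c\times r}$ to the
$k$-span of the $\delta(f_J)$, and every $\delta(f_J)$ is one of its
values. A linear functional that kills the values on a dense set kills
all values. So the general $\delta(Mf)$ have the same $k$-span as the
$\delta(f_J)$.
\end{proof}

\section{Proof of the restriction formula}

\begin{thm}[{\cite[Theorem 3.1]{Ta1}}]\label{restriction}
Let $X$ be a normal Gorenstein closed subvariety of codimension $c$ in a
smooth variety $A$. Let $Y=\sum_{i=1}^m t_iY_i$, with real numbers
$t_i>0$ and closed subschemes $Y_i\subset A$ whose supports do not
contain $X$. Then
$$\adj_X(A,Y)\,\sO_X=\J(X,V(\D_X)+Y|_X).$$
\end{thm}

\begin{proof}
After shrinking $A$, we are in the affine setting of Section 2 with
$\eta$ a generator of $\omega_X$. We identify ideal sheaves with their
global sections. Let $\pi:\tA\to A$ and $E$ be as in Definition
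\ref{def}, and let $\mu:\tX\to X$ be any log resolution of
$(X,V(\D_X)+Y|_X)$. By Lemma \ref{defect} we have
$\dd\,\sO_{\tX}=\sO_{\tX}(-G)$ with $G=\mu^{-1}(V(\D_X))$. Put
\begin{align*}
\Delta&:=c\,\pi^{-1}(X)+\pi^{-1}(Y)-K_{\tA/A}-E,\\
\Gamma&:=G+\mu^{-1}(Y|_X)-\Div_{\tX}(\eta).
\end{align*}
Then $\adj_X(A,Y)=L(\tA,\Delta)$. Since $\Div_{\tX}(\eta)=K_{\tX/X}$,
the assertion to be proved is
\begin{equation}\label{goal}
\adj_X(A,Y)\,\sO_X=L(\tX,\Gamma).
\end{equation}
We compare the two sides inside the field $k(T)=k(E)$, which contains
$K$.

The divisor $E$ has coefficient zero in $\Delta$, and $\Delta+E$ has snc
support. Hence $\Delta|_E$ is defined and has snc support, and
$\lfloor\Delta|_E\rfloor=\lfloor\Delta\rfloor|_E$.

\begin{cln}
$\adj_X(A,Y)\,\sO_X=L(E,\Delta|_E)$.
\end{cln}

\begin{proof}[Proof of Claim 1]
In the exact sequence
$$0\to\sO_{\tA}(-\lfloor\Delta\rfloor-E)\to
\sO_{\tA}(-\lfloor\Delta\rfloor)\to
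\sO_E(-\lfloor\Delta|_E\rfloor)\to0,$$
the first term is $\sO_{\tA}(K_{\tA/A}-\lfloor\pi^{-1}(cX+Y)\rfloor)$.
Its $H^1$ vanishes by Theorem \ref{vanishing}, because $A$ is affine. So
the restriction map $\adj_X(A,Y)\to L(E,\Delta|_E)$ is surjective. This
map sends a function $\varphi$ to $\varphi|_X\in K\subseteq k(E)$.
\end{proof}

We now construct the second model of $T$. The generators $f_1,\dots,f_r$
embed $A'$ in $A\times\PP^{r-1}$, and hence $T$ in $X\times\PP^{r-1}$.
Let $z_1,\dots,z_r$ be the homogeneous coordinates. The generic fiber of
$T\to X$ is the linear subspace $\Proj\Sym V\subseteq\PP^{r-1}_K$, whose
equations are the linear relations among the $f_j$ in $V$. Let $P$ be
the closure of this subspace in $\tX\times\PP^{r-1}$, with projection
$p:P\to\tX$. Then $\mu\times\mathrm{id}$ induces a proper birational
morphism $P\to T$.

The $\delta(f_J)$ generate the invertible sheaf $\sO_{\tX}(-G)$. So
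$\tX$ is covered by the open sets $U_J$ on which $\delta(f_J)$ is a
generator, where $J$ runs over the ordered tuples with
$\delta(f_J)\ne0$.

\begin{cln}
The coordinates $(z_{j_1}:\dots:z_{j_c})$ give an isomorphism
$p^{-1}(U_J)\cong U_J\times\PP^{c-1}$.
\end{cln}

\begin{proof}[Proof of Claim 2]
Write $f_l=\sum_i a_{li}f_{j_i}$ in $V$. By Cramer's rule,
$a_{li}=\delta(f_{J'})/\delta(f_J)$, where $J'$ is $J$ with $j_i$
replaced by $l$. Thus $a_{li}$ is regular on $U_J$. The equations
$z_l=\sum_i a_{li}z_{j_i}$, for $l\notin J$, define a closed subscheme
of $U_J\times\PP^{r-1}$ isomorphic to $U_J\times\PP^{c-1}$. It is
integral and has generic fiber $\Proj\Sym V$, so it equals
$p^{-1}(U_J)$.
\end{proof}

Therefore $P$ is smooth, $p^*\Gamma$ has snc support,
$\lfloor p^*\Gamma\rfloor=p^*\lfloor\Gamma\rfloor$ and
$p_*\sO_P=\sO_{\tX}$. The projection formula gives
\begin{equation}\label{bundle}
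L(P,p^*\Gamma)=L(\tX,\Gamma).
\end{equation}

\begin{cln}
$L(E,\Delta|_E)=L(P,p^*\Gamma)$.
\end{cln}

\begin{proof}[Proof of Claim 3]
We may assume that $f_1\ne0$ in $V$. Then the Cartier divisor
$H=(z_1=0)$ on $A'$ does not contain $T$. We indicate its pullbacks by
subscripts. Since $\Div_{\tA}(f_1)=\pi^{-1}(X)+H_{\tA}$, we have
$$\Div_{\tA}(\omega/f_1^c)=K_{\tA/A}-c\,\pi^{-1}(X)-cH_{\tA}.$$
So $\omega/f_1^c$ has a simple pole along $E$. Put
$\theta:=\Res_E(\omega/f_1^c)$, a nonzero rational top form on $T$. By
\eqref{residue},
\begin{equation}\label{onE}
\Div_E(\theta)=(K_{\tA/A}-c\,\pi^{-1}(X)+E)|_E-cH_E.
\end{equation}

Next we compute the divisor of $\theta$ on $P$. Fix $J$ with
$\delta(f_J)\neq0$, and put
$$g=f_J,\qquad u_i=\frac{g_i}{g_1}=\frac{z_{j_i}}{z_{j_1}},\qquad
h=\frac{f_1}{g_1}=\frac{z_1}{z_{j_1}}.$$
At the generic point of $E$, the function $g_1$ is an equation of $E$,
while the $u_i$, $h$ and $\widetilde\delta(g)$ are units. Substituting
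$g_i=g_1u_i$ in \eqref{delta}, we get
$$\frac{\omega}{f_1^c}=\frac{dg_1}{g_1}\wedge
\frac{du_2\wedge\dots\wedge du_c\wedge\widetilde\eta}
{h^c\,\widetilde\delta(g)},
\qquad\text{so}\qquad
\theta=\frac{du_2\wedge\dots\wedge du_c\wedge\eta}{h^c\,\delta(g)}.$$
By Claim 2, the locus $z_{j_1}\ne0$ in $p^{-1}(U_J)$ is
$U_J\times\mathbb{A}^{c-1}$, with fiber coordinates $u_2,\dots,u_c$. On
this chart $\delta(g)$ is an equation of $p^*G$ and $h$ is an equation
of $H_P$. These charts cover $P$, because $U_J$ does not change when $J$
is permuted. Hence
\begin{equation}\label{onP}
\Div_P(\theta)=p^*(\Div_{\tX}(\eta)-G)-cH_P.
\end{equation}

Now take $B=Y_T-cH_T$ in Lemma \ref{invariance}, where $Y_T$ is the
inverse image of $Y$ on $T$. Equations \eqref{onE} and \eqref{onP} say
that $\Delta_E=\Delta|_E$ and $\Delta_P=p^*\Gamma$. Both have snc
support, so the lemma gives the claim.
\end{proof}

Claims 1 and 3 together with \eqref{bundle} prove \eqref{goal}.
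\end{proof}

\begin{eg}
Let $X\subset A=\mathbb{A}^{10}$ be the cone over the cubic Veronese
surface, that is, the singularity $\frac13(1,1,1)$. Here $c=7$ and the
$f_j$ are quadrics. The forms $\omega$ and $\eta$ are homogeneous of
degrees $10$ and $1$, so by \eqref{delta} each $\delta(f_J)$ has degree
$14+1-10=5$. These functions have no common zero outside the vertex. On
the blow-up $\tX$ of the vertex, with exceptional divisor $F$, we
therefore have $G=5F$ and $K_{\tX/X}=0$. So $\adj_X(A,0)\,\sO_X$ is the
fifth power of the maximal ideal, in agreement with
\cite[Example 3.3 (1)]{Ta1}.
\end{eg}

We end by noting that the same proof covers arbitrary subvarieties. For
a variety $X$ of dimension $n$, let $\mu:\tX\to X$ be a log resolution
of a combination $B$ and of the Jacobian ideal of $X$. Write the
pullback of that ideal as $\sO_{\tX}(-J_{\tX/X})$, and the image of
$\mu^*\Omega_X^n\to\omega_{\tX}$ as
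$\omega_{\tX}(-\widehat K_{\tX/X})$. The \emph{Mather--Jacobian
multiplier ideal} \cite[Definition 2.4]{EIM} is
$$\widehat{\J}(X,B)=\mu_*\sO_{\tX}
(\widehat K_{\tX/X}-J_{\tX/X}-\lfloor\mu^{-1}(B)\rfloor).$$
The following statement is known through factorizing resolutions; see
\cite[Theorem 5.1]{Ei1} and the proof of \cite[Proposition 2.13]{EIM}.

\begin{cor}
Let $A$, $X$ and $Y$ be as in Theorem \ref{restriction}, except that $X$
need not be normal or Gorenstein. Then restriction to $X$ gives an exact
sequence
$$0\to\J(A,cX+Y)\to\adj_X(A,Y)\to\widehat{\J}(X,Y|_X)\to0.$$
\end{cor}

\begin{proof}
We may assume that $A$ is affine and that
$\omega=dx_1\wedge\dots\wedge dx_{n+c}$ for regular functions $x_i$.
Take any $\eta\ne0$. For each set $\Lambda$ of $n$ indices write
$dx_\Lambda|_X=a_\Lambda\eta$, and let $\mathfrak{n}$ be the fractional
ideal generated by the $a_\Lambda$. By \eqref{delta}, the $c\times c$
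minors of $(\partial f_j/\partial x_i)$ restrict to the functions
$\pm a_\Lambda\delta(f_J)$ on $X$. So the Jacobian ideal of $X$ is
$\mathfrak{n}\dd$.

Choose $\mu$ so that moreover $\mathfrak{n}\sO_{\tX}=\sO_{\tX}(-N)$ and
$\dd\sO_{\tX}=\sO_{\tX}(-G)$ are invertible and $\Gamma$ has snc
support. Then $J_{\tX/X}=N+G$ and
$\widehat K_{\tX/X}=N+\Div_{\tX}(\eta)$, whence
$\widehat{\J}(X,Y|_X)=L(\tX,\Gamma)$. Claims 1--3 use neither normality
nor the Gorenstein condition, so \eqref{goal} still holds. The kernel is
read off from the exact sequence in the proof of Claim 1.
\end{proof}

\begin{thebibliography}{KMM}

\bibitem[BV]{BV}
A.~Bravo and O.~Villamayor, \emph{A strengthening of resolution of
singularities in characteristic zero}, Proc. London Math. Soc. (3)
\textbf{86} (2003), 327--357.

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed.,
Cambridge Stud. Adv. Math. 39, Cambridge Univ. Press, 1998.

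\bibitem[EIM]{EIM}
L.~Ein, S.~Ishii and M.~Musta\c{t}\u{a}, \emph{Multiplier ideals via
Mather discrepancy}, arXiv:1107.2192.

\bibitem[EM]{EM}
L.~Ein and M.~Musta\c{t}\u{a}, \emph{Jet schemes and singularities},
Algebraic geometry (Seattle, 2005), Proc. Sympos. Pure Math. 80, Part 2,
Amer. Math. Soc., 2009, 505--546.

\bibitem[Ei1]{Ei1}
E.~Eisenstein, \emph{Generalizations of the restriction theorem for
multiplier ideals}, arXiv:1001.2841.

\bibitem[Ei2]{Ei2}
E.~Eisenstein, \emph{Inversion of subadjunction and multiplier ideals},
arXiv:1104.4840.

\bibitem[Ka]{Ka}
M.~Kawakita, \emph{On a comparison of minimal log discrepancies in terms
of motivic integration}, J. Reine Angew. Math. \textbf{620} (2008),
55--65.

\bibitem[KMM]{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the
minimal model problem}, Algebraic geometry (Sendai, 1985), Adv. Stud.
Pure Math. 10, North-Holland, 1987, 283--360.

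\bibitem[Ki]{Ki}
D.~Kim, \emph{$L^2$ extension of holomorphic functions for log canonical
pairs}, arXiv:2108.11934.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[La]{La}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Ergeb. Math.
Grenzgeb. (3) 49, Springer, 2004.

\bibitem[Li]{Li}
Z.~Li, \emph{A note on multiplier ideal sheaves on complex spaces with
singularities}, arXiv:2003.11717.

\bibitem[Lip]{Lip}
J.~Lipman, \emph{On the Jacobian ideal of the module of differentials},
Proc. Amer. Math. Soc. \textbf{21} (1969), 422--426.

\bibitem[Ta1]{Ta1}
S.~Takagi, \emph{Adjoint ideals along closed subvarieties of higher
codimension}, J. Reine Angew. Math. \textbf{641} (2010), 145--162.
Numbering as in arXiv:0711.2342.

\bibitem[Ta2]{Ta2}
S.~Takagi, \emph{Adjoint ideals and a correspondence between log
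canonicity and $F$-purity}, Algebra Number Theory \textbf{7} (2013),
917--942.

\end{thebibliography}

\end{document}
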